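\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand\bc{{\mathbb C}}
\newcommand\bq{{\mathbb Q}}
\newcommand\bp{{\mathbb P}}
\newcommand\bz{{\mathbb Z}}
\newcommand\ba{{\mathbb A}}
\newcommand\scl{{\mathscr L}}
\newcommand\scm{{\mathscr M}}
\newcommand\scc{{\mathscr C}}
\newcommand\mord{\scm^{\mathrm{ord}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{paso}{Step}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ejm}[thm]{Example}
\newtheorem{cnt}[thm]{Construction}

\begin{document}
\title{Topology and moduli of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the converse of Randell's lattice isotopy theorem fails universally. Every affine variety over $\bq$ is, up to free parameters, the moduli space of a line combinatorics all of whose realizations are symplectically isotopic and have the same braid monodromy. In particular, over every number field there is an arrangement whose Galois conjugates are all isotopic and lie in different components of the moduli space. The proof rests on a complete topological classification of a universal class of arrangements.
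\end{abstract}
\maketitle

\section{Introduction}

By a theorem of R.~Randell \cite{ran}, two line arrangements in $\bp^2:=\bc\bp^2$ lying in the same connected component of their moduli space have the same embedded topology. Different components may carry different topologies. This was discovered by Rybnikov \cite{ryb}. Artal, Carmona, Cogolludo and Marco \cite{accm} found the same phenomenon for real arrangements, conjugate over $\bq(\sqrt5)$, which they separated by braid monodromy. In the other direction, the usual way to prove that a combinatorics determines the topology is to prove that its moduli space is connected, at least up to complex conjugation \cite{jy,ny,gv23}.

This leaves the question of how much of the moduli space is seen by topology. Does the topological type, or at least the braid monodromy, determine the component up to complex conjugation? Ren and Shustin \cite{rs} call two plane curves with homeomorphic embeddings, in different equisingular components, an \emph{anti-Zariski pair}. All their examples, including those made of lines, are complex conjugate pairs. They ask for irreducible examples which are not of this kind, and they also mention certain line arrangements as candidates. For compact complex surfaces, the analogous failure of ``diffeomorphic implies deformation equivalent'' is due to Manetti \cite{man}.

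We answer the question for line arrangements. \emph{Mn\"ev's universality theorem holds inside a single topological type}: for every affine variety $V$ over $\bq$, possibly disconnected, there is a combinatorics whose moduli space is $V$ up to free parameters, and all of whose realizations are symplectically isotopic and have equivalent braid monodromies (Theorem~\ref{main}). Thus the topology of an arrangement determines neither its component, nor the dimension of that component, nor whether the component contains a real arrangement. One can also prescribe the partition of $V$ into topological types to be any partition into open and closed subsets defined over $\bq$. The proof has three parts.

\begin{itemize}
\item In \S\ref{diagrams} and \S\ref{realization} we consider systems of equations saying that certain configurations of points in $\bc$ are similar, and we turn each system into a line combinatorics. The solutions fall into \emph{Nielsen classes}, which are unions of connected components.

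\item In \S\ref{topology} we classify the realizations (Theorem~\ref{class}). Symplectic isotopy type, braid monodromy, oriented topological type, and the fundamental group with its meridians all carry the same information, namely the Nielsen class. The main point is that a thin bundle of parallel lines can be bent so that its cross-section changes along its length. This gives isotopies which leave the moduli space.

\item In \S\ref{counter} we encode arbitrary varieties. The arithmetic is that of von Staudt and Mn\"ev \cite{mnev}, with a generic shift of the variables to avoid degeneracies, compare \cite{lv}. What is new is a way of imposing an equation which creates no Nielsen classes.
\end{itemize}

The arrangements obtained are large, and they are not projectively rigid. We do not determine the least number of lines for which the phenomenon occurs, nor do we decide which partitions of the Galois conjugates of an arrangement into topological types are possible in general. The question of \cite{rs} for irreducible curves is not addressed.

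\section{Diagrams of configurations}
\label{diagrams}

Varieties are reduced, but may be reducible or disconnected. Topological statements refer to their complex points. Homotopies of paths fix the endpoints.

\begin{dfn}
A \emph{marked set} is a finite set $S$ with two distinct elements called $0$ and $1$. Its \emph{configuration space} is
$$
M_S:=\{z:S\to\bc \text{ injective}\mid z(0)=0,\ z(1)=1\}.
$$
Let $\iota:T\to S$ be an injection of marked sets, not required to respect $0$ and $1$. For $z\in M_S$, let $g_{\iota,z}$ be the affine map of $\bc$ sending $0,1$ to $z(\iota 0),z(\iota 1)$. We define
$$
\iota^*:M_S\to M_T,\qquad \iota^*z:=g_{\iota,z}^{-1}\circ z\circ\iota .
$$
\end{dfn}

Put $X_z:=\bc\setminus z(S)$. A \emph{peripheral isomorphism} from $z$ to $z'$ is an isomorphism $\pi_1(X_z)\to\pi_1(X_{z'})$, taken up to inner automorphisms, which respects the conjugacy class of the positive loop around each puncture, the punctures being labelled by $S\cup\{\infty\}$. A path $\gamma$ from $z$ to $z'$ in $M_S$ extends to an isotopy $h_t$ of $\bc$ with $h_0=\mathrm{id}$ and $h_t\circ z=\gamma(t)$, and $h_1$ induces a peripheral isomorphism.

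\begin{prop}
\label{dnb}
This is a bijection between homotopy classes of paths from $z$ to $z'$ and peripheral isomorphisms from $z$ to $z'$. The isomorphism associated with $\iota^*\gamma$ is obtained from the one associated with $\gamma$ by filling in the punctures of $S\setminus\iota(T)$ and changing coordinates by $g_{\iota,z}$ and $g_{\iota,z'}$.
\end{prop}

\begin{proof}
The first statement is classical. The space $M_S$ is the moduli space of spheres with punctures labelled by $S\cup\{\infty\}$, and its fundamental group is the pure mapping class group \cite[Chapter~4]{bir}. By the Dehn--Nielsen--Baer theorem \cite[Theorem~8.8]{fm}, the latter is the group of peripheral automorphisms. For the second statement, observe that the isotopy $g_{\iota,\gamma(t)}^{-1}\circ h_t\circ g_{\iota,z}$ extends $\iota^*\gamma$.
\end{proof}

\begin{dfn}
A \emph{diagram} $D$ is a finite oriented graph, with a marked set $S_v$ for each vertex $v$ and an injection $\iota_e:S_w\to S_v$ for each arrow $e:w\to v$. Loops and multiple arrows are allowed. We write $M_v:=M_{S_v}$. The variety of \emph{solutions} of $D$ is
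$$
Z(D):=\Big\{z\in\prod_vM_v\ \Big|\ \iota_e^*z_v=z_w\text{ for every arrow }e:w\to v\Big\}.
$$
A \emph{Nielsen equivalence} between two solutions $z,z'$ is a family of paths $\gamma_v$ from $z_v$ to $z'_v$ in $M_v$ such that $\iota_e^*\gamma_v$ is homotopic to $\gamma_w$ for every arrow $e:w\to v$.
\end{dfn}

The name is borrowed from Nielsen's theory of coincidence points. Solutions in the same connected component of $Z(D)$ are clearly Nielsen equivalent.

\begin{ejm}
\label{gates}
A \emph{register} is a vertex whose set is $\{0,1,*\}$. Its configuration is the number $z(*)\in\bc\setminus\{0,1\}$, and we use the same letter for a register and its value. The following relations between registers can be imposed.
\begin{enumerate}[(i)]
\item $A=B$. Use an arrow between them with the identity map.

\item $C=AB$. Add a vertex with set $\{0,1,p,q\}$, and arrows to it from $A$, $C$, $B$ which send $(0,1,*)$ to $(0,1,p)$, $(0,1,q)$, $(0,p,q)$ respectively.

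\item $C=A(1-B)$. Proceed as in (ii), with $(p,0,q)$ instead of $(0,p,q)$.

\item $C=A-B$. Add a register $R$ and impose $B=AR$ and $C=A(1-R)$.

\item $E=2$. Attach to $E$ a loop which exchanges $0$ and $*$. The equation is $E=\tau(E)$, where $\tau(\zeta):=\zeta/(\zeta-1)$.
\end{enumerate}
In (ii)--(iv), any $A,B,C\in\bc\setminus\{0,1\}$ satisfying the relation extend uniquely to the auxiliary vertices. Indeed, in (ii) and (iii) the configuration $(0,1,A,C)$ is injective because $A\neq C$. In (iv) we have $R=B/A\neq0,1$ because $B,C\neq0$.
\end{ejm}

\begin{lema}
\label{logs}
Let $(\gamma_v)$ be a Nielsen equivalence, and put $\lambda(A):=\int_{\gamma_A}d\zeta/\zeta$ for each register $A$. Then $\lambda(A)=\lambda(B)$ in case {\rm(i)}, $\lambda(C)=\lambda(A)+\lambda(B)$ in case {\rm(ii)}, and $\lambda(E)=0$ in case {\rm(v)}.
\end{lema}

\begin{proof}
Case (i) is clear. In case (ii), let $(0,1,p(t),q(t))$ be the path at the auxiliary vertex. Then $\gamma_A$, $\gamma_C$, $\gamma_B$ are homotopic in $\bc\setminus\{0,1\}$ to $p$, $q$, $q/p$.

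In case (v), $\gamma_E$ is a loop at $2$ which is homotopic to $\tau\circ\gamma_E$. The universal cover of $\bc\setminus\{0,1\}$ is a disk. Lift $\tau$ to an automorphism of this disk fixing a point $o$ over $2$. Since $\tau'(2)=-1$, the lift is a half-turn, and $o$ is its only fixed point. It fixes the endpoint of the lift of $\gamma_E$ starting at $o$. Hence $\gamma_E$ is null-homotopic.
\end{proof}

\begin{dfn}
A diagram is \emph{simple} if it has at least two vertices and its unoriented graph has no cycles of length $1$, $2$ or $3$. A \emph{symmetry} of a simple diagram is an automorphism $v\mapsto v'$ of the unoriented graph, together with bijections $S_v\to S_{v'}$ which preserve the collection of unordered pairs $\{s,\iota_es\}$. A simple diagram is \emph{asymmetric} if its only symmetry is the identity and at least two of its sets have three or more elements.
\end{dfn}

\begin{lema}
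\label{asym}
Let $D$ be a diagram with at least two vertices and with $\#S_v\geq3$ for all $v$. There is an asymmetric diagram $D'$ and an isomorphism $Z(D')\cong Z(D)$ over $\bq$ which identifies the two Nielsen equivalence relations.
\end{lema}

\begin{proof}
First replace each arrow $e:w\to v$ by a chain $w\to w_1\to w_2\to w_3\to v$, where $S_{w_i}=S_w$, the first three maps are identities and the last is $\iota_e$. The resulting diagram $D_1$ is simple.

Next, for every vertex $v$ of $D_1$ and every $s\in S_v$, attach a chain $u_n\to\dots\to u_1\to v$ of new vertices. All their sets are $S_v\setminus\{s\}$, with some fixed marking, and all maps are inclusions. Choose the lengths $n=n(v,s)$ pairwise distinct. This gives $D'$.

The configuration at each new vertex is determined by the old ones, and so is the homotopy class of its path in a Nielsen equivalence. No new conditions appear. This proves the statement about $Z(D')$.

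The vertices of $D_1$ are those of valence at least $3$ in $D'$. A symmetry therefore permutes the attached chains, and it fixes each of them because their lengths differ. So it fixes each $v$ in $D_1$ and each subset $S_v\setminus\{s\}$. It is then the identity on $S_v$, and hence along the chains.
\end{proof}

\section{Complex realization}
\label{realization}

The \emph{combinatorics} of a line arrangement records which of its lines pass through each singular point. For a combinatorics $\scc$, we write $\mord(\scc)$ for the space of its ordered realizations modulo $\mathrm{PGL}(3;\bc)$. The \emph{moduli space} $\scm(\scc)$ is the quotient of $\mord(\scc)$ by the automorphism group of $\scc$. Throughout this section $D$ is a simple diagram with $\nu$ vertices.

\begin{cnt}
\label{arr}
A \emph{frame} is a family $\xi=(\xi_v)$ of affine functions on $\bc^2$, one for each vertex. Let $z\in Z(D)$. For an arrow $e:w\to v$ write $g_e(\zeta)=a_e\zeta+b_e$ for the map $g_{\iota_e,z_v}$. The arrangement $\scl(z,\xi)$ consists of the line at infinity $L_\infty$ and the lines
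$$
\ell_{v,s}:\ \xi_v=z_v(s)\quad(s\in S_v),\qquad\qquad
L_e:\ \xi_v=a_e\xi_w+b_e\quad(e:w\to v).
$$
The parallel lines $\ell_{v,s}$, $s\in S_v$, form the \emph{cable} of $v$. Let $\scc(D)$ be the combinatorics on these lines whose points of multiplicity at least $3$ are:
\begin{itemize}
\item for each vertex $v$, the point $O_v$ common to $L_\infty$ and the cable of $v$;
\item for each arrow $e:w\to v$ and $s\in S_w$, the triple point $L_e\cap\ell_{w,s}\cap\ell_{v,\iota_es}$.
\end{itemize}
\end{cnt}

\begin{lema}
\label{generic}
Fix nonzero numbers $a_e$ and finitely many equations, each either of the form $\xi_v=c$ (of \emph{type} $v$) or of the form $\xi_v-a_e\xi_w=c$ (of \emph{type} $e:w\to v$). For $\xi$ in a nonempty Zariski open set of frames, these equations define lines with the following properties. Lines of different types are not parallel. Three lines of pairwise different types are not concurrent, unless the types are $v,w,e$ for an arrow $e:w\to v$.
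\end{lema}

\begin{proof}
Attach to the types the vectors $\delta_v$ and $\delta_v-a_e\delta_w$ of $\bc^\nu$, where $(\delta_v)$ is the standard basis. Any two are linearly independent, since their supports differ. Take three types which are not of the form $v,w,e$. As $D$ is simple, the arrows among them form a forest, and some vertex lies in the support of exactly one of the three vectors. So these vectors are independent. The affine functions corresponding to independent vectors can be prescribed arbitrarily by the choice of $\xi$. Each of the finitely many required conditions is therefore Zariski open and nonempty.
\end{proof}

\begin{prop}
\label{moduli}
The space $\mord(\scc(D))$ is isomorphic over $\bq$ to a Zariski open subset of $Z(D)\times\ba^{3\nu-6}$ which projects onto $Z(D)$. The realizations over a solution $z$ are of the form $\scl(z,\xi)$.
\end{prop}

\begin{proof}
Take an ordered realization and regard the complement of $L_\infty$ as an affine plane. Let $\xi_v$ be the affine function equal to $0$ on $\ell_{v,0}$ and to $1$ on $\ell_{v,1}$, and let $z_v(s)$ be its value on $\ell_{v,s}$. For $e:w\to v$, the line $L_e$ passes through the triple points indexed by $0,1\in S_w$, so its equation is $\xi_v=g_e(\xi_w)$. It passes through the remaining ones exactly when $\iota_e^*z_v=z_w$. Thus the realization is $\scl(z,\xi)$ with $z\in Z(D)$.

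Fix two vertices $v_1,v_2$. There is a unique system of projective coordinates in which $L_\infty$ is at infinity, $\xi_{v_1}=x$ and $\xi_{v_2}=y$. The other functions of the frame give $3\nu-6$ parameters. The absence of further incidences is an open condition on $(z,\xi)$.

It remains to see that this condition can be met for every $z$. By Lemma~\ref{generic}, for generic $\xi$ three lines can meet in $\bc^2$ only if they are $L_e$, $\ell_{w,s}$, $\ell_{v,s'}$ with $e:w\to v$. They do so if and only if $z_v(s')=g_e(z_w(s))=z_v(\iota_es)$, that is, $s'=\iota_es$.
\end{proof}

\begin{cnt}
\label{fibered}
Let $\scl$ realize $\scc(D)$. Choose a point $P\in L_\infty$ lying on no other line of $\scl$, and on no line joining two singular points of $\scl$ in $\bc^2$. Double points count as singular points. Following \cite{accm}, the \emph{fibered arrangement} $\scl^\varphi$ is obtained by adding the lines which join $P$ to these singular points. It is supersolvable, and its combinatorics $\scc^\varphi(D)$ depends only on $D$.

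Since $P$ ranges over a cofinite subset of $L_\infty\setminus\{O_{v_1}\}\cong\ba^1$, the space $\mord(\scc^\varphi(D))$ is a Zariski open subset of $Z(D)\times\ba^{3\nu-5}$ which projects onto $Z(D)$. In particular, its fibers over $Z(D)$ are connected.
\end{cnt}

\begin{lema}
\label{aut}
If $D$ is asymmetric, then $\scc(D)$ and $\scc^\varphi(D)$ have no nontrivial automorphisms.
\end{lema}

\begin{proof}
In $\scc(D)$, the line $L_\infty$ is the only one containing two points of multiplicity at least $4$. An automorphism therefore permutes the cables, and it permutes the lines $L_e$. Since it preserves the triple points, it defines a symmetry of $D$. So it is the identity.

In $\scc^\varphi(D)$, the point $P$ has larger multiplicity than any other. Among the lines through $P$, only $L_\infty$ contains two further points of multiplicity at least $3$. Hence an automorphism preserves the set of added lines and restricts to the identity of $\scc(D)$. Each added line is determined by a singular point of $\scc(D)$, so it is fixed as well.
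\end{proof}

\section{Topology of the realizations}
\label{topology}

We first recall the notions to be compared. The following one is a variant of the symplectic line arrangements of Ruberman and Starkston \cite{rust}.

\begin{dfn}
A \emph{symplectic arrangement} is an ordered family of smoothly embedded spheres in $\bp^2$, symplectic for the Fubini--Study form and homologous to a line, such that any two meet exactly once, transversally and positively. We also require the spheres to coincide with complex lines near every point of multiplicity at least $3$. A \emph{symplectic isotopy} is a piecewise smooth family of such arrangements with constant combinatorics, in which this last condition holds on neighborhoods of uniform size.
\end{dfn}

\begin{lema}
\label{ambient}
A symplectic isotopy is induced by an isotopy of $\bp^2$ through homeomorphisms.
\end{lema}

\begin{proof}
We may assume that the family is smooth. Blow up the points of multiplicity at least $3$ in each member. We obtain a smooth family of closed $4$-manifolds over $[0,1]$. In each of them, the strict transforms and the exceptional curves are embedded surfaces meeting transversally, at most two at a point. By a partition of unity, $\partial/\partial t$ lifts to a vector field tangent to all these families of surfaces. Its flow preserves the exceptional curves, so it descends to $\bp^2$.
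\end{proof}

A \emph{meridian} of a line of an arrangement $\scl$ is an element of $\pi_1(\bp^2\setminus\bigcup\scl)$ freely homotopic to the positive boundary of a small complex disk transverse to that line at a smooth point of $\bigcup\scl$. The meridians of a line form a conjugacy class. Deleting lines from $\scl$ divides the group by the normal subgroup generated by their meridians.

Let $\scl$ realize $\scc(D)$, and let $P$ be as in Construction~\ref{fibered}. Projection from $P$ presents the affine lines of $\scl$ as graphs over $\bc$. These graphs are disjoint outside a finite set $\Sigma\subset\bc$, and so they define a homomorphism from $\pi_1(\bc\setminus\Sigma)$ to the pure braid group whose strands are labelled by the lines. This is the \emph{braid monodromy} of $\scl$, or of $\scl^\varphi$. Two braid monodromies are \emph{equivalent} if their values on geometric bases are related by Hurwitz moves and simultaneous conjugation by a pure braid, see \cite{accm,cs}. The equivalence class is constant in any continuous family of graphs with fixed combinatorics in which the singular points have distinct projections.

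\begin{thm}
\label{class}
Let $D$ be a simple diagram, and let $\scl,\scl'$ be ordered realizations of $\scc(D)$ over the solutions $z,z'$. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item The solutions $z$ and $z'$ are Nielsen equivalent.
\item The fibered arrangements $\scl^\varphi$ and $\scl'^\varphi$, and with them $\scl$ and $\scl'$, are symplectically isotopic.
\item The braid monodromies of $\scl$ and $\scl'$ are equivalent.
\item There is a homeomorphism $(\bp^2,\bigcup\scl)\to(\bp^2,\bigcup\scl')$ which respects the ordering and the orientations of the plane and of the lines.
\item There is an isomorphism $\pi_1(\bp^2\setminus\bigcup\scl)\to\pi_1(\bp^2\setminus\bigcup\scl')$ sending the meridians of each line to meridians of the corresponding line.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{ambient} gives (b)$\Rightarrow$(d). A meridian is the positive generator of the local fundamental group at a smooth point, which gives (d)$\Rightarrow$(e).

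By the Zariski--van Kampen theorem, the group of $\scl$ is the quotient of the free group of a generic fiber by the relations making the monodromy braids act trivially. The standard generators are meridians of the affine lines, and the inverse of their product is a meridian of $L_\infty$. Hurwitz moves do not change the group generated by the monodromy braids. A pure braid preserves the product of the generators and the conjugacy class of each of them. Hence (c)$\Rightarrow$(e).

In Steps~\ref{skeleton}--\ref{verticals} we prove that (a) implies (b) and (c). In Step~\ref{back} we prove that (e) implies (a).

\begin{paso}
\label{skeleton}
Choice of a moving frame.
\end{paso}

Let $(\gamma_v)$ be a Nielsen equivalence from $z$ to $z'$, made of smooth paths. For each arrow $e:w\to v$ choose a smooth homotopy $c_e:[0,1]^2\to M_w$ with
$$
c_e(t,0)=\gamma_w(t),\quad c_e(t,1)=\iota_e^*\gamma_v(t),\quad c_e(0,r)=z_w,\quad c_e(1,r)=z'_w .
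$$
Write $g_{\iota_e,\gamma_v(t)}(\zeta)=a_e(t)\zeta+b_e(t)$, so that
\begin{equation}
\label{match}
a_e(t)\,c_e(t,1)(s)+b_e(t)=\gamma_v(t)(\iota_es)\qquad(s\in S_w).
\end{equation}

The \emph{skeleton} of a frame $\xi$ at time $t$ consists of the lines $\xi_v=0$ and $\xi_v=a_e(t)\xi_w$, one of each type. For an arrow $e:w\to v$, the three lines of types $v,w,e$ pass through a common point $J_e$. Fix coordinates $(x,y)$ on $\bc^2$. Let $\Omega$ be the set of pairs $(t,\xi)$ for which the skeleton consists of non-vertical, pairwise non-parallel lines with no other concurrent triples.

The set $\Omega$ is open in $[0,1]\times\bc^{3\nu}$. By Lemma~\ref{generic}, its slice over each $t$ is a nonempty Zariski open set, and is thus connected. Hence $\Omega$ is connected, and it contains a smooth path from the slice $t=0$ to the slice $t=1$. After composing $\gamma_v$ and $c_e$ with the first coordinate of this path, we may assume that the path has the form $t\mapsto(t,\xi^t)$.

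\begin{paso}
\label{bend}
Bending the cables.
\end{paso}

By compactness there is $\delta>0$ such that, for all $t$, distinct singular points of the skeleton lying on a common skeleton line have $x$-coordinates more than $4\delta$ apart. Let $\rho:\bc\to[0,1]$ be a smooth function, equal to $1$ for $|x|\leq\delta$ and supported in $|x|<2\delta$. Let $x_e(t)$ be the $x$-coordinate of $J_e$. For each vertex $w$ define a smooth map $c_w:[0,1]\times\bc\to M_w$ by
$$
c_w(t,x):=
\begin{cases}
c_e\big(t,\rho(x-x_e(t))\big)&\text{if $|x-x_e(t)|<2\delta$ for an arrow $e$ starting at $w$,}\\
\gamma_w(t)&\text{otherwise.}
\end{cases}
$$
For small $\varepsilon>0$, consider the surfaces
\begin{equation}
\label{bent}
\ell^t_{w,s}:\ \xi^t_w(x,y)=\varepsilon\,c_w(t,x)(s),\qquad
L^t_e:\ \xi^t_v=a_e(t)\,\xi^t_w+\varepsilon\,b_e(t).
\end{equation}
Each of them is a graph $y=\alpha x+\beta+\varepsilon h(x)$, where $y=\alpha x+\beta$ is the skeleton line of the same type. The function $h$ is smooth and constant outside a compact set. It is bounded together with its first derivatives, uniformly in $t$. Moreover, it is constant on the disk of radius $\delta$ around the $x$-coordinate of each singular point of the skeleton on that line.

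The closure of such a graph in $\bp^2$ is a smooth sphere. It coincides with a line near infinity and is $C^1$-close to a line elsewhere. For small $\varepsilon$ it is therefore symplectic. Let $\scl^t$ consist of these spheres and $L_\infty$.

\begin{paso}
\label{comb}
For small $\varepsilon$, every $\scl^t$ has combinatorics $\scc(D)$, and it consists of complex lines near each of its singular points.
\end{paso}

Two surfaces of the same type $w$ are disjoint in $\bc^2$, because $c_w(t,x)$ is injective. Near infinity they are parallel lines. Surfaces of different types have different slopes there. So the combinatorics along $L_\infty$ is the required one.

Take two surfaces of different types, and let $x_0$ be the $x$-coordinate of the point where their skeleton lines meet. The difference of the two functions of $x$ is $\sigma\cdot(x-x_0)+O(\varepsilon)$, where $|\sigma|$ is bounded below and the error is uniform in $x$ and $t$. Hence any intersection satisfies $x-x_0=O(\varepsilon)$. For $|x-x_0|<\delta$, both surfaces are complex lines, obtained from the skeleton lines by translations of size $O(\varepsilon)$. So they meet exactly once, at distance $O(\varepsilon)$ from the corresponding point of the skeleton.

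It follows that three surfaces can meet in $\bc^2$ only if their skeleton lines do, that is, only near some $J_e$, with $e:w\to v$. Near that point $c_w(t,x)=c_e(t,1)$. Also $c_v(t,x)=\gamma_v(t)$ there, because $J_e\neq J_{e'}$ for every arrow $e'$ starting at $v$. By \eqref{match} and \eqref{bent}, the surfaces $L_e^t$, $\ell^t_{w,s}$, $\ell^t_{v,s'}$ are concurrent if and only if $s'=\iota_es$, as required. We fix such an $\varepsilon$.

\begin{paso}
\label{verticals}
Adding the fibers.
\end{paso}

The surfaces \eqref{bent} are graphs of uniformly Lipschitz functions. So there is $\mu_0>0$ such that, for $|\mu|<\mu_0$, the linear form $x+\mu y$ maps each of them diffeomorphically onto $\bc$, preserving orientation. For each $t$, all but finitely many of these forms separate the singular points of $\scl^t$ in $\bc^2$. The set of such pairs $(t,\mu)$ is open, with nonempty connected slices. As in Step~\ref{skeleton}, it contains a smooth path from $t=0$ to $t=1$.

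Along this path, add to $\scl^t$ the fibers of $x+\mu y$ through its singular points in $\bc^2$. This is a symplectic isotopy with combinatorics $\scc^\varphi(D)$, and the class of the braid monodromy is constant along it.

For $t=0$ and $t=1$ the maps $c_w(t,\cdot)$ are constant. Hence
$$
\scl^0=\scl(z,\xi^0/\varepsilon),\qquad \scl^1=\scl(z',\xi^1/\varepsilon)
$$
are arrangements of complex lines. The fibers of $\mord(\scc^\varphi(D))\to Z(D)$ and the group $\mathrm{PGL}(3;\bc)$ are connected. So the two ends of our isotopy are joined to $\scl^\varphi$ and $\scl'^\varphi$ by families of complex realizations. This proves (b) and (c).

\begin{paso}
\label{back}
Condition {\rm(e)} implies {\rm(a)}.
\end{paso}

Let $\Phi$ be an isomorphism as in (e). It induces a meridian-preserving isomorphism for every pair of corresponding subarrangements, compatibly with the deletion of lines. The complement of $L_\infty$ and the cable of $v$ is $X_{z_v}\times\bc$. So $\Phi$ induces a peripheral isomorphism from $z_v$ to $z'_v$, and by Proposition~\ref{dnb} this comes from a path $\gamma_v$. We show that $(\gamma_v)$ is a Nielsen equivalence.

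Fix $e:w\to v$, and put $X:=X_{z_w}$ and $F:=\pi_1(X)$. Consider the subarrangement formed by $L_\infty$, $L_e$ and the lines $\ell_{w,s}$, $\ell_{v,\iota_es}$ for $s\in S_w$. The map $(\xi_w,\,g_e^{-1}\circ\xi_v)$ identifies its complement with $(X\times X)\setminus\Delta$, where the diagonal $\Delta$ corresponds to $L_e$. Let $G$ be the fundamental group of this space. Filling in $\Delta$ gives an epimorphism $G\to F\times F$. We use primes for the same objects for $\scl'$.

The isomorphism $F\times F\to F'\times F'$ induced by $\Phi$ respects the two factors, since each of them is normally generated by the meridians of one of the two families of parallel lines. So it has the form $\Phi_1\times\Phi_2$. By Proposition~\ref{dnb}, $\Phi_1$ is the peripheral isomorphism of $\gamma_w$, and $\Phi_2$ is that of $\iota_e^*\gamma_v$. It suffices to show that they differ by an inner automorphism.

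Take the base point near $\Delta$. A punctured tubular neighborhood of $\Delta$ has fundamental group $F\times\bz$, where $\bz$ is generated by a meridian $m$ of $L_e$. The image $H\subset G$ of this group contains $m$, centralizes $m$, and maps onto the diagonal of $F\times F$.

We claim that $H$ is the whole centralizer of $m$. The first projection is a fibration of $(X\times X)\setminus\Delta$ over the aspherical surface $X$. Hence the kernel of $G\to F$ is the fundamental group of $X$ minus a point. This is a free group with a basis containing $m$, so the centralizer of $m$ in it is $\langle m\rangle$. Since $H$ contains $m$ and maps onto $F$, the claim follows.

Now $\Phi$ sends $m$ to a conjugate of $m'$, and therefore $H$ to a conjugate of $H'$. So $\Phi_1\times\Phi_2$ sends the diagonal to a conjugate of the diagonal. This says that $\Phi_2\circ\Phi_1^{-1}$ is inner, which completes the proof.
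\end{proof}

\begin{cor}
\label{unordered}
Let $D$ be asymmetric. Two realizations of $\scc(D)$, or two realizations of $\scc^\varphi(D)$, over solutions $z,z'$ have homeomorphic embeddings in $\bp^2$ if and only if $z'$ is Nielsen equivalent to $z$ or to its complex conjugate $\bar z$.
\end{cor}

\begin{proof}
Complex conjugation sends a realization over $z$ to one over $\bar z$. So the condition is sufficient, by Theorem~\ref{class} and Lemma~\ref{ambient}.

Conversely, a homeomorphism of pairs preserves singular points, and hence sends lines to lines. By Lemma~\ref{aut} it respects the ordering. In particular, in the fibered case we may forget the added lines. It sends each meridian to a meridian or to the inverse of one. In the first homology of the complement, the relations among the meridians are generated by the vanishing of their sum. So the sign is the same for all lines. After composing with complex conjugation if necessary, we obtain condition (e) of Theorem~\ref{class}.
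\end{proof}

\section{Counterexamples}
\label{counter}

We now prove the main theorem. The case $r=0$, in which all realizations are isotopic, is the universality statement of the introduction.

\begin{thm}
\label{main}
Let $V$ be a nonempty affine variety over $\bq$. Let $y=(y_1,\dots,y_r)$, $r\geq0$, be regular functions on $V$, defined over $\bq$, such that $y_i^{N_i}=\kappa_i$ for some $N_i\geq2$ and $\kappa_i\in\{1,2\}$. There is a supersolvable line combinatorics $\scc$ without nontrivial automorphisms such that:
\begin{enumerate}[\rm(1)]
\item $\scm(\scc)$ is isomorphic over $\bq$ to a Zariski open subset of some $V\times\ba^d$ which projects onto $V$. In particular, $\scm(\scc)$ and $V$ have the same connected components.
\item Two realizations over $x,x'\in V$ are symplectically isotopic if and only if they have equivalent braid monodromies, and if and only if $y(x')=y(x)$.
\item They have homeomorphic embeddings in $\bp^2$ if and only if $y(x')$ is equal to $y(x)$ or to $\overline{y(x)}$.
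\end{enumerate}
\end{thm}

\begin{proof}
\setcounter{paso}{0}
We construct a diagram $D$, with at least two vertices and all sets of size $3$ or $4$, which has two properties. First, $Z(D)$ is a Zariski open subset of the product of $V$ with an affine space, and it projects onto $V$. Second, the Nielsen classes are the fibers of $y$. We then take $D'$ from Lemma~\ref{asym} and put $\scc:=\scc^\varphi(D')$. The theorem follows from Construction~\ref{fibered}, Lemma~\ref{aut}, Theorem~\ref{class} and Corollary~\ref{unordered}.

\begin{paso}
The diagram and its solutions.
\end{paso}

Embed $V$ in $\ba^m$, $m\geq1$, in such a way that $y_i$ is the coordinate $x_i$ for $i\leq r$. Let $V$ be defined by nonzero polynomials $f_1,\dots,f_k\in\bz[x_1,\dots,x_m]$, and put $n:=k+r$. We start with the \emph{input} registers
$$
X_1,\dots,X_m,\quad T,\quad W,\quad Y_1,\dots,Y_r,\quad s_1,\dots,s_n,\quad u_1,\dots,u_n,
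$$
and a register $E=2$ as in Example~\ref{gates}(v). Using Example~\ref{gates}(ii) and (iv), we can adjoin a register for the product or the difference of two registers already present. We impose two kinds of equations.
\begin{itemize}
\item For each $i\leq r$, compute $Y_i^{N_i}$ and $\kappa_iW^{N_i}$ by products only, using $E$ when $\kappa_i=2$. Join the two results by an identity arrow.

\item Let $F_1,\dots,F_n$ be the polynomials
$$
f_j(X_1-T,\dots,X_m-T)\quad(j\leq k),\qquad Y_i-(X_i-T)W\quad(i\leq r).
$$
For each $j\leq n$ write $u_jF_j=P_j-Q_j$, where $P_j$ and $Q_j$ are sums of monomials divisible by $u_j$, each with coefficient $1$, repetitions being allowed. Compute these monomials by products. Then compute
$$
\phi_j:=s_j-P_j,\qquad \psi_j:=s_j-Q_j
$$
by subtracting the monomials from $s_j$ one at a time. Join $\phi_j$ and $\psi_j$ by an identity arrow. We call these $n$ arrows \emph{final}.
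\end{itemize}
This is $D$. Apart from the auxiliary vertices of Example~\ref{gates}, every vertex is a register whose value is a polynomial in the inputs. We call these the \emph{polynomial registers}.

A solution of $D$ is the same as a choice of inputs for which no polynomial register takes the value $0$ or $1$ and the imposed equations hold. Since $\psi_j-\phi_j=u_jF_j$ and $u_j\neq0$, the final arrows say that
$$
x:=(X_1-T,\dots,X_m-T)\in V,\qquad Y_i=x_iW .
$$
The equations of the first kind are consequences of these. So $Z(D)$ is a Zariski open subset of $V\times\ba^{2n+2}$, with coordinates $(x,T,W,s,u)$.

Fix $x\in V$, and substitute $X_l=x_l+T$ and $Y_i=x_iW$. Note that $x_i\neq0$ for $i\leq r$. Every polynomial register other than $E$ becomes a nonconstant polynomial in $(T,W,s,u)$: it is either a nonzero multiple of a product of nonconstant linear polynomials, or it is monic of degree one in some $s_j$. So the values $0$ and $1$ are avoided for generic $(T,W,s,u)$, and $Z(D)$ projects onto $V$.

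\begin{paso}
Nielsen equivalent solutions have the same value of $y$.
\end{paso}

Apply Lemma~\ref{logs} to the equations of the first kind. It gives $N_i\lambda(Y_i)=N_i\lambda(W)$, and so $\lambda(Y_i)=\lambda(W)$. For any register $A$, the ratio of its final value to its initial value is $\exp\lambda(A)$. Hence $y_i=Y_i/W$ is the same at both solutions.

\begin{paso}
Solutions with the same value of $y$ are Nielsen equivalent.
\end{paso}

Let $z,z'$ be solutions with $y=(c_1,\dots,c_r)$. Substitute $Y_i=c_iW$ everywhere. Let $U\subset\bc^{m+2+2n}$ be the set of those $(X,T,W,s,u)$ for which no polynomial register takes the value $0$ or $1$. It is Zariski open, hence connected, and it contains $z$ and $z'$. For every vertex $v$ we have a morphism $\theta_v:U\to M_v$. Since $c_i^{N_i}=\kappa_i$, these morphisms satisfy $\iota_e^*\circ\theta_v=\theta_w$ for every arrow $e:w\to v$ which is not final.

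We claim that the map
$$
(\phi_1,\psi_1,\dots,\phi_n,\psi_n):U\longrightarrow(\bc\setminus\{0,1\})^{2n}
$$
is surjective on fundamental groups. After the substitution, each $F_j$ is a nonzero polynomial in $(X,T,W)$. Let $U_0\subset U$ be the set where none of them vanishes. On $U_0$ we can recover $u_j=(\psi_j-\phi_j)/F_j$, and then $s_j=\phi_j+P_j$. So $(X,T,W,\phi,\psi)$ identifies $U_0$ with a nonempty Zariski open subset of $\bc^{m+2}\times(\bc\setminus\{0,1\})^{2n}$. The inclusion of such a subset is surjective on fundamental groups, and the claim follows.

Choose a path $\alpha$ from $z$ to $z'$ in $U$. As $z$ and $z'$ are solutions, the paths $\phi_j\circ\alpha$ and $\psi_j\circ\alpha$ have the same endpoints. By the claim there is a loop $\beta$ at $z$ such that, for all $j$,
$$
\phi_j\circ\beta\simeq(\psi_j\circ\alpha)\cdot(\phi_j\circ\alpha)^{-1},\qquad \psi_j\circ\beta\simeq1 .
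$$
The path $\gamma:=\beta\cdot\alpha$ then satisfies $\phi_j\circ\gamma\simeq\psi_j\circ\gamma$ for all $j$. So the paths $\theta_v\circ\gamma$ are compatible up to homotopy with the final arrows too, and they form a Nielsen equivalence from $z$ to $z'$.
\end{proof}

\begin{cor}
\label{fields}
For every number field $K$ there is a supersolvable arrangement of lines defined over $K$ whose $[K:\bq]$ conjugates lie in pairwise different connected components of the moduli space, are symplectically isotopic, and have equivalent braid monodromies. In particular, the converse of Randell's theorem is false for real arrangements, even up to complex conjugation.
\end{cor}

\begin{proof}
Take $V=\operatorname{Spec}K$ and $r=0$. The moduli space is a nonempty open subset of an affine space over $K$, so it has a $K$-point. Its complex components correspond to the embeddings of $K$ in $\bc$. If $K\neq\bq$ is totally real, then all the conjugates are real arrangements, and each component is invariant under complex conjugation.
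\end{proof}

\begin{cor}
Let $V=V_1\sqcup\dots\sqcup V_r$ be a partition of an affine variety over $\bq$ into nonempty open and closed subvarieties defined over $\bq$. There is a combinatorics whose moduli space is as in Theorem~{\rm\ref{main}(1)} and whose topological types are exactly the preimages of $V_1,\dots,V_r$.
\end{cor}

\begin{proof}
Let $y_i$ be equal to $-1$ on $V_i$ and to $1$ elsewhere.
\end{proof}

\begin{ejm}
Let $V$ be the disjoint union of a point, a cuspidal affine cubic and $\operatorname{Spec}\bq(\sqrt{-1})$, and let $r=0$. All realizations are isotopic, and the moduli space has four components. One is smooth and contains arrangements with rational equations. One is singular and of larger dimension. The other two contain no real arrangement.
\end{ejm}

\begin{ejm}
Let $V=\operatorname{Spec}\bq(\sqrt2)$. With $r=0$ we obtain two conjugate real arrangements which are isotopic. With $y_1=\sqrt2$ we obtain two conjugate real arrangements with different embedded topology. This is the phenomenon found in \cite{accm} over $\bq(\sqrt5)$, here without machine computation. For $V=\operatorname{Spec}\bq(\sqrt2,\sqrt3)$ and $y_1=\sqrt2$, the four real conjugates lie in four components and have exactly two topological types.
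\end{ejm}

\begin{obs}
The logarithms used to separate Nielsen classes play the part of the linking invariants of \cite{afg,gv19}. The proof of Theorem~\ref{main} shows that what topology detects depends on how an equation is imposed. The equation $Y^2=2W^2$, built from products alone, separates its two families of solutions. An equation $F=0$ imposed in the form $s-P=s-Q$, with $P-Q=uF$ and free parameters $s,u$, separates nothing.
\end{obs}

\end{document}
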